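\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A Short Proof of Parker's Conjecture\\ for $\GL_n(q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power. Hoyer computed the orthogonal determinants of the characters of $\GL_n(q)$ and proved that they are odd, as conjectured by Richard Parker. We give a short proof of both results. It does not assume the conjecture for the symmetric groups or for solvable groups. The main step is a count of lattice walks modulo $2$.
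\end{abstract}

\section{Introduction}

Let $\chi$ be the character of a real representation of a finite group. It is called \textit{orthogonally stable} if there is an element $d\in\Q(\chi)^\times$ with the following property: on every module affording $\chi$ over a field $K\subseteq\mathbb{R}$, every non-degenerate invariant symmetric bilinear form has determinant $d\cdot(K^\times)^2$. The square class of $d$ in $\Q(\chi)$ is the \textit{orthogonal determinant} $\det(\chi)$, see \cite{NebeDet,NebeParker}. The basic examples are the irreducible characters of even degree and Frobenius--Schur indicator $+1$. Parker conjectured that $\det(\chi)$ is always \textit{odd}, that is, of even valuation at every prime of $\Q(\chi)$ above $2$.

Nebe \cite{NebeDisc} proved the conjecture for solvable groups. Hoyer proved it for the symmetric groups \cite{HoyerSn} and then for $\GL_n(q)$ with $q$ odd \cite{HoyerGL}, where she also gave formulas for the determinants. Her proof for $\GL_n(q)$ restricts to a Borel subgroup and uses Nebe's theorem to reduce to the unipotent characters. For these, she compares the known Gram determinants for the Iwahori--Hecke algebra with their values at $q=1$ and applies her theorem on the symmetric groups. That theorem carries most of the difficulty. Its proof combines the determinant formula of James and Murphy \cite{JamesMurphy} and the description of the characters of odd degree with an induction and a long case analysis of rim hooks.

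The purpose of this paper is to prove the formulas (Theorem \ref{Formulas}) and the oddness (Theorem \ref{Main}) directly, for arbitrary character fields. We read a standard Young tableau as a walk in $\Z^N$. Up to squares and a common scalar, the norm of the corresponding seminormal vector is a product in which each factor involves only two coordinates of the walk. For $e$ a power of $2$, the exponent of the cyclotomic polynomial $\Phi_e$ in the determinant can therefore be counted one pair of coordinates at a time. The identity
\begin{equation}\label{Frobenius}
\sum_{k=1}^{e}Y^{k-1}Z^{e-k}=\frac{Y^e+Z^e}{Y+Z}=(Y+Z)^{e-1}\qquad\text{in }\F_2[Y,Z]
\end{equation}
shows that $e$ consecutive steps contribute nothing modulo $2$. This leaves partitions with fewer than $e$ boxes, for which the claim is immediate. The count replaces both the comparison with $q=1$ and the whole of \cite{HoyerSn}, whose main theorem it also reproves. We quote three classical results on $\GL_n(q)$, stated as Propositions \ref{Seminormal}, \ref{Green} and \ref{Schur}. All determinants are computed here.

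The case division in Section \ref{SectionGL} follows \cite{HoyerGL}, which builds on \cite{BraunNebe,HoyerNebe}, and the use of skew-adjoint elements follows \cite{NebeDet}. Computing Gram determinants in a seminormal basis goes back to \cite{JamesMurphy,DipperJames}, and Hu and Mathas \cite{HuMathas} wrote their cyclotomic exponents as sums over tableaux. Lemma \ref{Reflection} is the usual reflection principle, see \cite{GesselZeilberger}, and the passage to a small core is familiar from the theory of characters of odd degree, see \cite{Macdonald}. Our contribution is the choice of weights in Definition \ref{Weights} and their cancellation in Lemma \ref{Cancellation}.

\section{Determinants of invariant forms}

Let $K\subseteq\mathbb{R}$ be a number field. A \textit{Euclidean space} is a finite-dimensional $K$-vector space $V$ with a positive definite symmetric bilinear form $\beta$. We write $\det(V)$ for the determinant of a Gram matrix, and $\sim$ for equality modulo $(K^\times)^2$. A \textit{Euclidean module} for a finite group is a Euclidean space on which the group acts by isometries. Every module can be made Euclidean by averaging, and it is then an orthogonal sum of simple submodules.

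We freely use the rules
\[
\det(V\perp W)\sim\det(V)\det(W),\qquad
\det(V\otimes W)\sim\det(V)^{\dim W}\det(W)^{\dim V}.
\]
The invariant form on an absolutely simple module is unique up to a scalar. In even dimension, the square class of its determinant therefore depends only on the module.

\begin{lemma}[cf. \cite{NebeDet}]\label{Skew}
If $h$ is an invertible skew-adjoint endomorphism of a Euclidean space $V$, then $\det(V)\sim\det(h)$.
\end{lemma}
\begin{proof}
The form $\beta(hv,v')$ is alternating and non-degenerate, so its determinant $\det(h)\det(V)$ is a non-zero square.
\end{proof}

\section{Determinants for the Iwahori--Hecke algebra}

From now on $q$ is an odd prime power and $G=\GL_n(q)$. Let $B=T\ltimes U$ be the subgroup of upper triangular matrices, where $T$ consists of the diagonal and $U$ of the unitriangular matrices. For $s_k=(k,k+1)$ put
\[
T_k:=\frac{1}{|B|}\sum_{g\in Bs_kB}g\in\Q G.
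\]
These are the standard generators of the Iwahori--Hecke algebra. They act on the fixed space $V^B$ of any Euclidean $G$-module $V$, and they are self-adjoint because $Bs_kB$ is closed under inversion.

For a partition $\lambda\vdash n$, let $\Std(\lambda)$ be the set of standard Young tableaux of shape $\lambda$ and let $f^\lambda:=|\Std(\lambda)|$. If $k$ lies in row $i$ and column $j$ of $t$, its \textit{content} is $c_t(k):=j-i$. A standard tableau is determined by its sequence of contents. If $t$ and $t'=s_kt$ are both standard, we call $t\to t'$ a \textit{move} of \textit{distance} $d:=c_t(k+1)-c_t(k)$. Then $2\leq|d|\leq n-1$. Any two elements of $\Std(\lambda)$ are joined by a sequence of moves.

We recall Hoefsmit's seminormal form. For $d\in\Z$ let $[d]:=(q^d-1)/(q-1)$.

\begin{proposition}[{see \cite[\S\S 8.4, 10.1]{GeckPfeiffer} and \cite[\S 3]{Ram}}]\label{Seminormal}
The permutation module $\Q[G/B]$ is a direct sum of copies of absolutely simple modules $V_\lambda$, $\lambda\vdash n$. The space $V_\lambda^B$ has a basis $(v_t)_{t\in\Std(\lambda)}$ with the following properties.
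\begin{enumerate}[label=(\roman*)]
\item For $2\leq k\leq n$, the element $q^{1-k}T_{k-1}\cdots T_1T_1\cdots T_{k-1}$ multiplies $v_t$ by $q^{c_t(k)}$.
\item If $t\to t'=s_kt$ is a move of distance $d$, then $T_kv_t\in\alpha v_{t'}+\Q v_t$ and $T_kv_{t'}\in\alpha'v_t+\Q v_{t'}$, where $\alpha,\alpha'\in\Q$ satisfy $\alpha\alpha'=q[d-1][d+1]/[d]^2$.
\end{enumerate}
\end{proposition}

Fix an \textit{odd} integer $N\geq n$ and put $\rho:=(N-1,\dots,1,0)$. We pad partitions with zeros so that they lie in $\Z^N$.

\begin{definition}\label{Weights}
\begin{enumerate}[label=(\roman*)]
\item A \textit{walk} of length $\ell$ is a sequence $(b^0,\dots,b^\ell)$ in $\Z_{\geq0}^N$ in which each $b^k$ arises from $b^{k-1}$ by adding $1$ to one coordinate. We denote the index of this coordinate by $i_k$.
\item We identify $t\in\Std(\lambda)$ with the walk from $\rho$ to $\lambda+\rho$ for which $i_k$ is the row containing $k$. This identifies $\Std(\lambda)$ with the set of walks from $\rho$ to $\lambda+\rho$ through strictly decreasing vectors.
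\item We define non-zero polynomials in $\Z[X]$ by
\[
g_t:=\prod_{k=1}^{n}\ \prod_{j\neq i_k}\Bigl(X^{b^{k-1}_{i_k}}-X^{b^{k-1}_j}\Bigr),
\qquad g_\lambda:=\prod_{t\in\Std(\lambda)}g_t.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{Move}
If $t\to t'$ is a move of distance $d$, then
\[
\frac{g_t}{g_{t'}}=X\cdot\frac{X^{d-1}-1}{X^{d+1}-1}.
\]
\end{lemma}
\begin{proof}
Let $t'=s_kt$, and let $i$ and $j$ be the rows of $k$ and $k+1$ in $t$. The two walks differ only in the order of steps $k$ and $k+1$. Before these steps, coordinate $i$ equals $a:=c_t(k)+N-1$ and coordinate $j$ equals $a+d$. The factors involving a third coordinate are the same for both walks. Hence
\[
\frac{g_t}{g_{t'}}=\frac{(X^a-X^{a+d})(X^{a+d}-X^{a+1})}{(X^{a+d}-X^a)(X^a-X^{a+d+1})}
=X\cdot\frac{X^{d-1}-1}{X^{d+1}-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Hecke}
Regard $V_\lambda$ as a Euclidean $\Q G$-module. If $f^\lambda$ is even, then $\det(V_\lambda^B)\sim g_\lambda(q)$.
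\end{proposition}
\begin{proof}
The elements in Proposition \ref{Seminormal}(i) are self-adjoint and their eigenvalues distinguish the $v_t$, so the basis is orthogonal. Put $\gamma_t:=\beta(v_t,v_t)$. For a move $t\to t'=s_kt$, the self-adjointness of $T_k$ gives $\alpha\gamma_{t'}=\alpha'\gamma_t$. By Lemma \ref{Move},
\[
\gamma_t/\gamma_{t'}\sim\alpha\alpha'\sim g_t(q)/g_{t'}(q).
\]
Thus $\gamma_t\sim c\,g_t(q)$ with $c\in\Q^\times$ independent of $t$, and $\prod_t\gamma_t\sim c^{f^\lambda}g_\lambda(q)\sim g_\lambda(q)$.
\end{proof}

\section{Determinants for \texorpdfstring{$\GL_n(q)$}{GLn(q)}}\label{SectionGL}

We first pass from a module to its $U$-fixed vectors.

\begin{lemma}\label{Unipotent}
Let $V$ be a Euclidean $KG$-module. Then
\[
u(V):=\frac{\dim V-\dim V^U}{q-1}
\]
is an integer, and $\det(V)\sim q^{u(V)}\det(V^U)$.
\end{lemma}
\begin{proof}
The affine group $\F_q\rtimes\F_q^\times$ has exactly one irreducible character that is non-trivial on the translations. It is afforded by the orthogonal complement $I$ of $(1,\dots,1)$ in the permutation module $K^q$. Since $I$ is absolutely simple of even dimension $q-1$, we have $\det(I)\sim q$ for every Euclidean structure on this module.

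List the positions $(i,j)$ with $i<j$ so that $j-i$ weakly increases. Let $U_r$ consist of the elements of $U$ that vanish in the first $r$ positions. Then $U=U_0>U_1>\dots>1$ is a chain of normal subgroups of $B$. If $(i,j)$ is the $r$-th position and $D\cong\F_q^\times$ is the $i$-th factor of $T$, then $DU_{r-1}/U_r$ is the affine group. It acts on the orthogonal complement of $V^{U_{r-1}}$ in $V^{U_r}$, where its translation subgroup fixes no non-zero vector. This complement is therefore an orthogonal sum of copies of $I$. Taking all $r$ together proves the lemma.
\end{proof}

\begin{corollary}\label{UnipotentDet}
We have $\dim V_\lambda\equiv f^\lambda\pmod 2$. If $f^\lambda$ is even, then
\[
\det(V_\lambda)\sim q^{u(V_\lambda)}g_\lambda(q).
\]
\end{corollary}
\begin{proof}
By the Bruhat decomposition, $U$ and $B$ have the same orbits on $G/B$. So $V_\lambda^U=V_\lambda^B$, and we apply Lemma \ref{Unipotent} and Proposition \ref{Hecke}.
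\end{proof}

\begin{example}
The two standard tableaux of shape $\lambda=(2,1)$ are joined by a move of distance $2$, so $g_\lambda(q)\sim q(q^2+q+1)$. As $\dim V_\lambda=q^2+q$, we have $u(V_\lambda)=q+2$ and $\det(V_\lambda)\sim q^2+q+1$. This agrees with the description of $V_\lambda$ as the complement of the constant functions on the projective plane over $\F_q$.
\end{example}

Let $\sigma$ be the character of order $2$ of $\F_q^\times$. For $\lambda\vdash\ell$ and $\mu\vdash n-\ell$, where $0\leq\ell\leq n$, let $P_\ell$ be the standard parabolic subgroup with Levi factor $\GL_\ell(q)\times\GL_{n-\ell}(q)$. Define the $\Q G$-module
\[
V_{\lambda,\mu}:=\Ind_{P_\ell}^G\bigl(V_\lambda\boxtimes((\sigma\circ\det)\otimes V_\mu)\bigr),
\]
with the conventions $V_\emptyset=\Q$ and $f^\emptyset=1$.

\begin{proposition}[see \cite{Green,Zelevinsky}]\label{Green}
The modules $V_{\lambda,\mu}$ are absolutely simple. For every homomorphism $\theta:B\to\{\pm1\}$, the module $\Ind_B^G(\theta)$ is a direct sum of such modules.
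\end{proposition}

\begin{proposition}[{see \cite[Proposition 12.6]{Zelevinsky}}]\label{Schur}
All irreducible characters of $G$ have Schur index $1$ over $\Q$. Hence every character $\chi$ of $G$ is afforded by a module over $\Q(\chi)$.
\end{proposition}

\begin{remark}\label{Reduction}
Let $\chi$ be an orthogonally stable character of $G$ and let $K=\Q(\chi)$. By Proposition \ref{Schur}, $\chi$ is afforded by an orthogonal sum of simple Euclidean $KG$-modules, and $\det(\chi)$ is the product of their determinants. Each summand has even dimension. Otherwise, scaling its form by a positive non-square would change the total determinant.
\end{remark}

The next theorem thus determines $\det(\chi)$ in all cases. Recall that a simple $KT$-module is a field $K(\theta)$, generated by the values of a linear character $\theta$ of $T$, on which $T$ acts by multiplication through $\theta$.

\begin{theorem}\label{Formulas}
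Let $V$ be a simple Euclidean $KG$-module of even dimension. Write $V^U=K(\theta_1)\perp\dots\perp K(\theta_r)$, with $r\geq0$, as an orthogonal sum of simple $KT$-modules.
\begin{enumerate}[label=(\roman*)]
\item Suppose that all $\theta_i$ have order at least $3$, and let $\zeta_i$ be any non-real value of $\theta_i$. Then
\[
\det(V)\sim q^{u(V)}\prod_{i=1}^r\mathrm{N}_{K(\theta_i)/K}(\zeta_i-\zeta_i^{-1}).
\]
\item Otherwise $V\cong K\otimes V_{\lambda,\mu}$ for some $\lambda\vdash\ell$ and $\mu\vdash n-\ell$. If $[G:P_\ell]$ is even, or if $f^\lambda$ and $f^\mu$ are both even, then $\det(V)\sim1$. In the remaining case $f^\kappa$ is even for exactly one $\kappa\in\{\lambda,\mu\}$, and
\[
\det(V)\sim q^{u(V_\kappa)}g_\kappa(q).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Choose $h\in T$ with $\theta_i(h)=\zeta_i$. Then $h-h^{-1}$ is skew-adjoint and acts on $K(\theta_i)$ as multiplication by $\zeta_i-\zeta_i^{-1}\neq0$. Apply Lemmas \ref{Skew} and \ref{Unipotent}.

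(ii) Here $B$ acts by signs on some line in $V$. Frobenius reciprocity and Proposition \ref{Green} give $V\cong K\otimes V_{\lambda,\mu}$. This module is absolutely simple of even dimension, so we may compute with the induced form. That form is an orthogonal sum of $[G:P_\ell]$ copies of $V_\lambda\otimes V_\mu$, whence
\[
\det(V)\sim\bigl(\det(V_\lambda)^{\dim V_\mu}\det(V_\mu)^{\dim V_\lambda}\bigr)^{[G:P_\ell]}.
\]
Since $\dim V=[G:P_\ell]\dim V_\lambda\dim V_\mu$ is even, the claim follows from Corollary \ref{UnipotentDet}.
\end{proof}

For irreducible characters this recovers the formulas of \cite[Section 5]{HoyerGL}. Indeed, by Lemma \ref{Move}, the $g_t$ satisfy up to squares the recursion that defines the polynomials $a_t$ of that paper.

\section{Parker's conjecture}

\begin{definition}
A square class $d\cdot(K^\times)^2$ of a number field $K$ is \textit{odd} if every prime ideal above $2$ occurs in the fractional ideal $(d)$ with even exponent.
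\end{definition}

Products of odd classes are odd, and an odd class of $\Q$ remains odd in $K$.

\begin{conjecture}[{Parker, see \cite[Conjecture 1.3]{NebeDisc}}]\label{Parker}
The orthogonal determinant of every orthogonally stable character of a finite group is odd.
\end{conjecture}

In view of Theorem \ref{Formulas}, we have to study the cyclotomic factors of $g_\lambda$. Fix $e\in\{1,2,4,8,\dots\}$. For an arbitrary walk $\omega=(b^0,\dots,b^\ell)$ put
\[
w(\omega):=\bigl|\{(k,j)\mid 1\leq k\leq\ell,\ j\neq i_k,\ b^{k-1}_j\equiv b^{k-1}_{i_k}\ (\mathrm{mod}\ e)\}\bigr|.
\]
This number is additive under concatenation of walks and invariant under permutations of the coordinates. For $a\neq a'$, the polynomial $\Phi_e$ divides $X^a-X^{a'}$ exactly once if $a\equiv a'\pmod e$, and not at all otherwise. So its multiplicity in $g_t$ is $w(t)$, and its multiplicity in $g_\lambda$ is
\[
w_\lambda:=\sum_{t\in\Std(\lambda)}w(t).
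\]

We count in the ring $\F_2[x_1,\dots,x_N]$. Write $x^b:=\prod_ix_i^{b_i}$, let $x^\omega:=x^{b^\ell}$ record the endpoint of $\omega$, and put $y:=x_1+\dots+x_N$.

\begin{lemma}\label{Cancellation}
For every $b\in\Z_{\geq0}^N$ we have $\sum_\omega w(\omega)x^\omega=0$, where $\omega$ runs over all walks of length $e$ starting at $b$.
\end{lemma}
\begin{proof}
We work in $\F_2[x_1,\dots,x_N][z]/(z^e-1)$, so exponents of $z$ are read modulo $e$. Fix $i\neq j$. Replacing $x_i$ by $zx_i$ and $x_j$ by $z^{-1}x_j$ turns $y$ into
\[
\tilde y=y+(1+z)(x_i+z^{-1}x_j).
\]
The exponent of $z$ now records the change in the difference of coordinates $i$ and $j$. Hence the sum of $x^\omega$ over the walks with $i_k=i$ and $b^{k-1}_j\equiv b^{k-1}_i\pmod e$ is the coefficient of $z^{b_j-b_i}$ in $x^b\,\tilde y^{k-1}x_i\,y^{e-k}$. Using \eqref{Frobenius} twice, we get
\begin{align*}
\sum_{k=1}^e\tilde y^{k-1}y^{e-k}
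&=(1+z)^{e-1}(x_i+z^{-1}x_j)^{e-1}\\
&=(1+z+\dots+z^{e-1})(x_i+x_j)^{e-1},
\end{align*}
where $z^{-1}$ may be dropped because multiplication by $z$ fixes $1+z+\dots+z^{e-1}$. So the ordered pair $(i,j)$ contributes $x^bx_i(x_i+x_j)^{e-1}$. Adding over all ordered pairs gives
\[
\sum_\omega w(\omega)x^\omega=x^b\sum_{i<j}(x_i+x_j)^e=(N-1)\,x^b\sum_ix_i^e=0,
\]
since $N$ is odd.
\end{proof}

Let $\Omega_\ell$ be the set of all walks of length $\ell$ that start at a rearrangement of $\rho$, and put
\[
F_\ell:=\sum_{\omega\in\Omega_\ell}x^\omega,\qquad
W_\ell:=\sum_{\omega\in\Omega_\ell}w(\omega)x^\omega.
\]
For a partition $\mu$, let $A_\mu$ be the sum of the monomials $x^b$ over all rearrangements $b$ of $\mu+\rho$.

\begin{lemma}\label{Reflection}
For $0\leq\ell\leq n$ we have $F_\ell=\sum_{\mu\vdash\ell}f^\mu A_\mu$ and $W_\ell=\sum_{\mu\vdash\ell}w_\mu A_\mu$.
\end{lemma}
\begin{proof}
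Consider the walks in $\Omega_\ell$ that visit a point with two equal coordinates. Let $b^k$ be the first such point, take its lexicographically first pair of equal coordinates, and exchange these two coordinates in $b^0,\dots,b^k$. This is an involution that preserves $w$ and the endpoint. It has no fixed point, because the entries of $b^0$ are distinct. So these walks cancel in both sums.

Along any other walk the coordinates keep their relative order. Such a walk arises from a unique standard tableau by a unique permutation of the coordinates.
\end{proof}

\begin{proposition}\label{Even}
Let $\lambda\vdash n$ with $f^\lambda$ even. Then $w_\lambda$ is even.
\end{proposition}
\begin{proof}
Splitting off the last $e$ steps of a walk gives $F_{\ell+e}=y^eF_\ell$ and, by Lemma \ref{Cancellation}, also $W_{\ell+e}=y^eW_\ell$. Write $n=m+se$ with $0\leq m<e$. For $\mu\vdash m$, let $\varepsilon_\mu$ be the coefficient of $x^{\lambda+\rho}$ in
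\[
y^{se}A_\mu=(x_1^e+\dots+x_N^e)^sA_\mu.
\]
Comparing coefficients in $F_n=y^{se}F_m$ and $W_n=y^{se}W_m$, we obtain from Lemma \ref{Reflection} that
\begin{equation}\label{Core}
f^\lambda\equiv\sum_{\mu\vdash m}\varepsilon_\mu f^\mu,\qquad
w_\lambda\equiv\sum_{\mu\vdash m}\varepsilon_\mu w_\mu\pmod 2.
\end{equation}

At most one $\varepsilon_\mu$ is non-zero. Indeed, if $\varepsilon_\mu\neq0$, then $\mu+\rho$ and $\lambda+\rho$ have equally many entries in each residue class modulo $e$. The entries of $\mu+\rho$ in a class are the smallest non-negative members of that class. Otherwise, lowering a suitable entry by $e>m$ would give $N$ distinct non-negative integers with sum less than $0+1+\dots+(N-1)$. So $\mu$ is determined by $\lambda$.

If all $\varepsilon_\mu$ vanish, we are done by \eqref{Core}. If $\varepsilon_\mu=1$, then $f^\mu$ is even and $w_\lambda\equiv w_\mu\pmod 2$. The distance $d$ of a move in $\Std(\mu)$ satisfies $0<|d\pm1|\leq m<e$. By Lemma \ref{Move}, such a move does not change the multiplicity $w(t)$ of $\Phi_e$ in $g_t$. Hence $w_\mu$ is a sum of $f^\mu$ equal integers, and so it is even.
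\end{proof}

\begin{corollary}\label{OddValue}
If $f^\lambda$ is even, then $g_\lambda(q)$ is the product of a square and an odd integer.
\end{corollary}
\begin{proof}
Up to sign, $g_\lambda$ is a product of a power of $X$ and cyclotomic polynomials $\Phi_e$. Those with $e\in\{1,2,4,\dots\}$ have even multiplicity by Proposition \ref{Even}. For every other $e$, the value $\Phi_e(1)$ is $1$ or an odd prime, and $\Phi_e(q)\equiv\Phi_e(1)\pmod 2$.
\end{proof}

\begin{remark}
The theorem of \cite{HoyerSn} follows in the same way. Let $f^\lambda$ be even. With Young's seminormal form in place of Hoefsmit's, the proof of Proposition \ref{Hecke} shows that the Gram determinant of the Specht module $S^\lambda$ is, up to a square, the value of $g_\lambda/(X-1)^{n(N-1)f^\lambda}$ at $X=1$. Its square class is odd by Proposition \ref{Even}.
\end{remark}

We can now prove Conjecture \ref{Parker} for $G$.

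\begin{theorem}\label{Main}
Let $n\geq1$ and let $q$ be an odd prime power. Then $\det(\chi)$ is odd for every orthogonally stable character $\chi$ of $\GL_n(q)$.
\end{theorem}
\begin{proof}
By Remark \ref{Reduction}, it suffices to show that the square classes in Theorem \ref{Formulas} are odd. The powers of $q$ are odd, so case (ii) follows from Corollary \ref{OddValue}.

In case (i), the cyclic group $\theta_i(T)$ has order at least $3$. We may therefore choose $\zeta_i$ of order $4$ or of odd prime order $p_i$. In the first case $\zeta_i-\zeta_i^{-1}=\pm2\sqrt{-1}$, whose norm to the real field $K$ is a power of $4$. In the second case $\zeta_i-\zeta_i^{-1}$ is an algebraic integer dividing $p_i$, so its norm is a unit at every prime above $2$. Thus all factors in (i) are odd as well.
\end{proof}

\end{document}
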